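\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\title[Lower bounds for the density of fractional SDEs]{An elementary proof of sharp lower bounds for the density of SDEs driven by fractional Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Besal\'u, Kohatsu-Higa and Tindel stated a Gaussian lower bound for the density of elliptic equations driven by a fractional Brownian motion with Hurst parameter $H$. We prove its two one-dimensional cases in full, by one change of variables. The multidimensional case, where $H>1/2$, is false as stated, as Boedihardjo, Geng and Wang recently found. We replace it by the pointwise bound $c_1t^{-mH}\exp(-c_2(|x-a|^2+|x-a|^{2H+1})/t^{2H})$, and include a short counterexample showing that this cannot be improved. The lower bound rests on Young's inequality and the Cameron--Martin formula. No Malliavin calculus is used.
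\end{abstract}

\maketitle

\section{Introduction}

Fix $H\in(0,1)$ and let $B=(B^1,\dots,B^d)$ be a fractional Brownian motion (fBm) on $[0,1]$. Its components are independent continuous centered Gaussian processes with covariance
\begin{equation}\label{eq:cov}
R(s,t)=\tfrac12\bigl(s^{2H}+t^{2H}-|t-s|^{2H}\bigr).
\end{equation}
Our object of study is the density $p_t$ of the solution of
\begin{equation}\label{eq:sde}
X_t=a+\int_0^tV_0(X_s)\,ds+\sum_{i=1}^d\int_0^tV_i(X_s)\,dB^i_s,\qquad a\in\R^m .
\end{equation}
When the noise is not additive, we take $H>1/2$, read the integrals in Young's sense, and make the following assumption.

\begin{hypothesis}\label{hyp}
The fields $V_0,\dots,V_d$ are in $\mathcal C_b^2$. For some $0<\lambda\le\Lambda$, the $m\times d$ matrix $V=(V_1,\dots,V_d)$ satisfies
\[
\lambda\,\Id_m\le V(x)V(x)^*\le\Lambda\,\Id_m,\qquad x\in\R^m .
\]
\end{hypothesis}

We distinguish three situations:
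\begin{itemize}
\item[(I)] $m=d=1$, $H\in(0,1)$, $V_0\in\mathcal C_b^1$, and $V_1$ is a nonzero constant.
\item[(II)] $m=d=1$, $H\in(1/2,1)$, and Hypothesis \ref{hyp} holds.
\item[(III)] $m,d$ are arbitrary, $H\in(1/2,1)$, and Hypothesis \ref{hyp} holds.
\end{itemize}
The main theorem of Besal\'u, Kohatsu-Higa and Tindel \cite[Theorem 1.2]{BKT} asserts that
\begin{equation}\label{eq:gauss}
p_t(x)\ge\frac{c_1}{t^{mH}}\exp\Bigl(-\frac{c_2|x-a|^2}{t^{2H}}\Bigr),\qquad x\in\R^m,\ t\in(0,1],
\end{equation}
in all three, with $\mathcal C_b^3$ coefficients in (II) and $\mathcal C_b^\infty$ coefficients in (III). The present state of this question is as follows.
\begin{itemize}
\item[(1)] In \cite{BKT}, case (I) is derived from the Nourdin--Viens formula \cite{NV}, and case (II) from the Doss--Sussmann and Girsanov transforms together with Malliavin integration by parts. Later proofs for additive noise \cite{LPS,AGRT} allow less regular drifts and combine Girsanov's theorem with estimates on fractional bridges.
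\item[(2)] In case (III) with smooth coefficients, the density is smooth \cite{HN,BH} and has a Gaussian upper bound \cite{BNOT}. Geng, Ouyang and Tindel \cite{GOT} obtained $p_t(x)\ge ct^{-mH}$ for $|x-a|\le t^H$ and small $t$, using Malliavin calculus and large deviations techniques.
\item[(3)] The closest work is that of Boedihardjo, Geng and Wang \cite[Theorems A and B]{BGW}. For smooth elliptic equations with $H>1/2$, they prove $\PP(|X_1-a|>\ell)\ge c\exp(-C\ell^{2H+1})$ for large $\ell$. They also construct examples with a matching upper bound. Since $2H+1>2$, these examples contradict \eqref{eq:gauss}.
\end{itemize}

Thus \emph{case (III) of \cite[Theorem 1.2]{BKT} is false as stated, and we do not claim to prove it}. We prove \eqref{eq:gauss} in the dimensions in which it is true, and the best possible substitute in all the others.

\begin{theorem}\label{thm:main}
In each of the three situations, $X_t$ has a density $p_t$ for every $t\in(0,1]$. There are constants $c_1,c_2>0$, depending only on $H,m,d$ and $V_0,\dots,V_d$, with the following properties.
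\begin{itemize}
\item[(a)] In cases {\rm(I)} and {\rm(II)}, $p_t$ is continuous and \eqref{eq:gauss} holds.
\item[(b)] In case {\rm(III)}, for all $x\in\R^m$ and $t\in(0,1]$,
\begin{equation}\label{eq:sharp}
p_t(x)\ge\frac{c_1}{t^{mH}}\exp\Bigl(-c_2\,\frac{|x-a|^2+|x-a|^{2H+1}}{t^{2H}}\Bigr).
\end{equation}
\end{itemize}
\end{theorem}

In (b), $p_t$ is a suitable version of the density, and it is the continuous version whenever one exists. Inequality \eqref{eq:sharp} gives \eqref{eq:gauss} on every ball $|x-a|\le\ell$, uniformly in $t\in(0,1]$, with $c_2(1+\ell^{2H-1})$ in place of $c_2$. For $H>1/2$ it contains the local bound of \cite{GOT} and the general tail bound of \cite{BGW} quoted above. To our knowledge this pointwise estimate is new. Its second term is unavoidable:

\begin{theorem}\label{thm:example}
Let $H\in(1/2,1)$, $d\ge2$ and $1\le m\le d$. There exist $V\in\mathcal C_b^\infty$ with $VV^*=\Id_m$, and constants $c,\ell_0>0$, such that the solution of \eqref{eq:sde} with $V_0=0$ and $a=0$ satisfies
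\[
\PP(X^1_t\ge\ell)\le\exp\bigl(-c\,\ell^{2H+1}/t^{2H}\bigr),\qquad \ell\ge\ell_0,\ t\in(0,1].
\]
\end{theorem}

The phenomenon in Theorem \ref{thm:example} is due to \cite{BGW}, as is the mechanism behind it: reaching distance $\ell$ requires a control with Cameron--Martin norm of order $\ell^{H+1/2}$. We claim no priority for it, and give a short proof so that the reader can verify the optimality of \eqref{eq:sharp} here. Ellipticity forces $m\le d$, so the two theorems cover all dimensions: \eqref{eq:gauss} always holds if $d=1$, and fails in general if $d\ge2$.

The method is to freeze the fBm, apart from finitely many real parameters, and to change variables in those parameters.
\begin{itemize}
\item[(1)] In dimension one, we freeze the bridge of $B$. Then $X_t$ is a monotone function of $B_t$, with derivative bounded above and below. This is an instance of the classical stratification method \cite{DLS}. Multiplicative noise is removed by the Lamperti transform, used for fBm in \cite{Ne}, for example.
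\item[(2)] In general, we cut $[0,t]$ into $N$ pieces and add to $B$ an independent random bump on each piece. Given $B$, the perturbed solution is a Markov chain at the grid times, and it can be led from $a$ to $x$ through a chain of balls. One application of the Cameron--Martin formula then removes the bumps. The memory of $B$ enters only through the Cameron--Martin norm of their sum.
\end{itemize}
Chains of balls are a standard tool for heat kernels, and are used in \cite{Ko,Ba,BKT}. Combining finite-dimensional Cameron--Martin shifts with local inversion goes back at least to the positivity criterion of \cite{BL}; see \cite{BNOT} for fBm. The simplification here comes from running the chain in the auxiliary variables, so that we never condition on the past of $B$.

Section \ref{sec:prelim} collects the tools. Cases (I) and (II) are treated in Sections \ref{sec:add} and \ref{sec:mult}, which can be read on their own. Section \ref{sec:general} proves \eqref{eq:sharp}, and Section \ref{sec:example} proves Theorem \ref{thm:example}.

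\begin{notation}
The class $\mathcal C_b^n$ consists of bounded functions with bounded continuous derivatives up to order $n$. We write $U_n(y,r)$ for the closed ball in $\R^n$ with center $y$ and radius $r$, and $|S|$ for the Lebesgue measure of a set $S$. When $H>1/2$ we fix $\gamma\in(1/2,H)$ and set
\[
\|w\|_{[0,t]}=\sup_{0\le s<s'\le t}\frac{|w_{s'}-w_s|}{(s'-s)^\gamma},\qquad \|w\|=\|w\|_{[0,1]} .
\]
Recall that $\|B\|<\infty$ almost surely. Positive constants $c,C$ may change from line to line. They depend only on $H,m,d$ and the coefficients, never on $a,x,t,r$ or $N$.
\end{notation}

\section{Basic tools for fractional Brownian motion}\label{sec:prelim}

In this section $H>1/2$.

\subsection{The Cameron--Martin space}

Let $\HH$ be the Cameron--Martin space, or reproducing kernel Hilbert space, of $B$. Each $h\in\HH$ defines a centered Gaussian variable $\langle h,B\rangle$, linear in $h$ and with variance $\|h\|_\HH^2$. We use two classical facts; see \cite[Chapters 2 and 4]{Bog}.

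The first is the Cameron--Martin theorem: the law of $B+h$ has density $\exp(\langle h,B\rangle-\frac12\|h\|_\HH^2)$ with respect to the law of $B$. Equivalently, for measurable $F\ge0$,
\begin{equation}\label{eq:CM}
\E[F(B)]=\E\bigl[F(B+h)\exp\bigl(-\langle h,B\rangle-\tfrac12\|h\|_\HH^2\bigr)\bigr].
\end{equation}
The second, needed only in Section \ref{sec:example}, is Borell's inequality: if $A$ is a compact set of continuous paths with $\PP(B\in A)\ge1/2$, then
\begin{equation}\label{eq:Borell}
\PP\bigl(B\notin A+\{h:\|h\|_\HH\le\rho\}\bigr)\le e^{-\rho^2/2},\qquad\rho>0 .
\end{equation}

Let $\mathcal E$ be the homogeneous Sobolev space $\dot H^{H-1/2}(\R;\R^d)$, with norm
\begin{equation}\label{eq:gagliardo}
[u]^2=\iint_{\R^2}\frac{|u_s-u_{s'}|^2}{|s-s'|^{2H}}\,ds\,ds'=C\int_\R|\hat u(\xi)|^2|\xi|^{2H-1}\,d\xi .
\end{equation}
Since $0<H-\frac12<\frac12$, this is a Hilbert space of locally integrable functions, with dual $\dot H^{1/2-H}$; see \cite[Section 1.3]{BCD}. The next description of $\HH$ is well known (compare \cite{Pi} and \cite[Section 2]{BGW}).

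\begin{lemma}\label{lem:CMspace}
A path $h$ belongs to $\HH$ if and only if $h=\int_0^\cdot u_s\,ds$ on $[0,1]$ for some $u\in\mathcal E$. Moreover $\|h\|_\HH^2=\kappa\min[u]^2$, where the minimum is over all such $u$ and $\kappa>0$ depends only on $H$.
\end{lemma}

\begin{proof}
We may take $d=1$. Put $e_s(u)=\int_0^su$. The squared dual norm of $e_s-e_{s'}$ is
\[
C\int_\R|e^{i(s-s')\xi}-1|^2|\xi|^{-1-2H}\,d\xi=\kappa|s-s'|^{2H}.
\]
As $e_0=0$, polarization gives $\langle e_s,e_{s'}\rangle=\kappa R(s,s')$. Hence the reproducing kernel Hilbert space of $R$ consists of the functions $s\mapsto e_s(u)$, $u\in\mathcal E$, with the stated quotient norm.
\end{proof}

Fix a smooth function $\psi$ with compact support in $(0,1)$ and integral $1$. Set $k(s)=\int_{-\infty}^s\psi$. Given $t\in(0,1]$ and an integer $N\ge1$, put $\delta=t/N$ and
\begin{equation}\label{eq:hz}
h^z_s=\sum_{j=1}^Nz_j\,k\Bigl(\frac s\delta-j+1\Bigr),\qquad z=(z_1,\dots,z_N)\in(\R^d)^N .
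\end{equation}
Thus $h^z$ moves by $z_j$ during the time interval $[(j-1)\delta,j\delta]$.

\begin{lemma}\label{lem:bumps}
We have $\|h^z\|_\HH^2\le C\delta^{-2H}\sum_{j}|z_j|^2$.
\end{lemma}

\begin{proof}
The derivative of $h^z$ is $u=\delta^{-1}v(\cdot/\delta)$, where $v=\sum_jz_j\psi(\cdot-j+1)$. By scaling, $[u]^2=\delta^{-2H}[v]^2$. Since $|\xi|^{2H-1}\le1+\xi^2$ and the terms of $v$ have disjoint supports,
\[
[v]^2\le C\bigl(\|v\|_{L^2}^2+\|v'\|_{L^2}^2\bigr)\le C\sum_j|z_j|^2 .
\]
Now apply Lemma \ref{lem:CMspace}.
\end{proof}

\subsection{Young differential equations}

For $\gamma$-H\"older paths $f,g$ on $[0,1]$, the Riemann--Stieltjes integral $\int f\,dg$ exists, obeys the ordinary chain rule, and satisfies Young's inequality \cite{Yo}
\begin{equation}\label{eq:young}
\Bigl\|\int_0^\cdot f\,dg\Bigr\|\le C\bigl(|f_0|+\|f\|\bigr)\|g\| .
\end{equation}
We treat time as an extra component of the driver and write $\VV=(V_0,V_1,\dots,V_d)$. Below, a \emph{driver} is a $\gamma$-H\"older path $w:[0,1]\to\R^{1+d}$ with $w_0=0$. Since $\VV\in\mathcal C_b^2$, the equation $Y=y+\int_0^\cdot\VV(Y)\,dw$ has a unique $\gamma$-H\"older solution, which depends continuously on $(y,w)$; see \cite{Ly,NR}. We set $\Phi(y,w)=Y_1$. The only estimate we need says that $\Phi$ is almost linear for small drivers.

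\begin{lemma}\label{lem:linear}
There are constants $\eps_0,C_0>0$ such that, for all $y\in\R^m$ and all drivers with $\|w\|,\|\tilde w\|\le\rho\le\eps_0$,
\[
|\Phi(y,w)-\Phi(y,\tilde w)-\VV(y)(w_1-\tilde w_1)|\le C_0\,\rho\,\|w-\tilde w\| .
\]
\end{lemma}

\begin{proof}
Let $Y,\tilde Y$ be the two solutions. By \eqref{eq:young}, $\|Y\|\le C(1+\|Y\|)\rho$. So $\|Y\|\le C\rho$ if $\eps_0$ is small, and likewise $\|\tilde Y\|\le C\rho$. Because $Y_0=\tilde Y_0$, the identity
\[
\VV(Y)-\VV(\tilde Y)=\int_0^1D\VV\bigl(\tilde Y+\theta(Y-\tilde Y)\bigr)(Y-\tilde Y)\,d\theta
\]
then gives $\|\VV(Y)-\VV(\tilde Y)\|\le C\|Y-\tilde Y\|$. Now $\Delta=Y-\tilde Y-\VV(y)(w-\tilde w)$ satisfies
\[
\Delta=\int_0^\cdot\bigl(\VV(Y)-\VV(y)\bigr)\,d(w-\tilde w)+\int_0^\cdot\bigl(\VV(Y)-\VV(\tilde Y)\bigr)\,d\tilde w .
\]
Both integrands vanish at time $0$, so \eqref{eq:young} yields
\[
\|\Delta\|\le C\rho\bigl(\|w-\tilde w\|+\|Y-\tilde Y\|\bigr)\le C\rho\bigl(\|w-\tilde w\|+\|\Delta\|\bigr).
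\]
For $\eps_0$ small, the last term is absorbed on the left. Finally $|\Delta_1|\le\|\Delta\|$.
\end{proof}

\section{Additive noise in dimension one}\label{sec:add}

Here $H\in(0,1)$ is arbitrary and $V_1\equiv\sigma$. Replacing $B$ by $-B$ if necessary, we assume $\sigma>0$. The argument also gives an upper bound.

\begin{proposition}\label{prop:add}
In case {\rm(I)}, put $\mu=\|V_0'\|_\infty+\|V_0\|_\infty^2/\sigma^2$. For $t\in(0,1]$, $X_t$ has a continuous density, and for all $x\in\R$,
\[
\frac{e^{-\mu}}{\sqrt{2\pi}\,\sigma t^H}\exp\Bigl(-\frac{(x-a)^2}{\sigma^2t^{2H}}\Bigr)\le p_t(x)\le\frac{e^{\mu}}{\sqrt{2\pi}\,\sigma t^H}\exp\Bigl(-\frac{(x-a)^2}{4\sigma^2t^{2H}}\Bigr).
\]
\end{proposition}

\begin{proof}
For $s\in[0,t]$, let $q_s=R(s,t)/t^{2H}$ and $\beta_s=B_s-q_sB_t$. The bridge $\beta$ is uncorrelated with $B_t$, hence independent of it. By \eqref{eq:cov}, $q$ is continuous and increases from $q_0=0$ to $q_t=1$, whatever the value of $H$.

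Freeze $\beta$. For $z\in\R$, let $X^z$ solve
\[
X^z_s=a+\int_0^sV_0(X^z_u)\,du+\sigma(\beta_s+zq_s),\qquad s\in[0,t],
\]
which is an ordinary differential equation for $X^z-\sigma(\beta+zq)$. Put $F(z)=X^z_t$, so that $X_t=F(B_t)$. Then $F$ is $\mathcal C^1$, and solving the linear equation for $\partial_zX^z$ gives
\[
F'(z)=\sigma\int_0^t\exp\Bigl(\int_s^tV_0'(X^z_u)\,du\Bigr)dq_s\in\bigl[\sigma e^{-\|V_0'\|_\infty},\,\sigma e^{\|V_0'\|_\infty}\bigr].
\]
So $F$ is a diffeomorphism of $\R$. Changing variables in the Gaussian law of $B_t$ and averaging over $\beta$, we find that $X_t$ has the density
\[
p_t(x)=\frac1{\sqrt{2\pi}\,t^H}\,\E\Bigl[\frac{\exp(-\zeta^2/(2t^{2H}))}{F'(\zeta)}\Bigr],\qquad\zeta=F^{-1}(x).
\]
It is continuous by dominated convergence. Since $\beta_t=0$ and $q_t=1$, the equation for $X^\zeta$ at time $t$ shows that $|x-a-\sigma\zeta|\le t\|V_0\|_\infty\le t^H\|V_0\|_\infty$. Therefore
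\[
\tfrac12(x-a)^2-t^{2H}\|V_0\|_\infty^2\le\sigma^2\zeta^2\le2(x-a)^2+2t^{2H}\|V_0\|_\infty^2 ,
\]
and both bounds follow.
\end{proof}

\section{Multiplicative noise in dimension one}\label{sec:mult}

Case (II) reduces to the previous one.

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(a)}]
Case (I) is Proposition \ref{prop:add}. In case (II), set $G(x)=\int_a^xdy/V_1(y)$. This is a $\mathcal C^3$ diffeomorphism of $\R$ with $\Lambda^{-1/2}\le|G'|\le\lambda^{-1/2}$. By the chain rule, $Y=G(X)$ solves
\[
Y_t=\int_0^tb(Y_s)\,ds+B_t,\qquad b=(V_0/V_1)\circ G^{-1}.
\]
Both $b$ and $b'=\bigl(V_1\,(V_0/V_1)'\bigr)\circ G^{-1}$ are bounded, uniformly in $a$. Proposition \ref{prop:add} therefore applies to the density $p^Y_t$ of $Y_t$. Hence $p_t(x)=|G'(x)|\,p^Y_t(G(x))$ is continuous and
\[
p_t(x)\ge\frac c{t^H}\exp\Bigl(-\frac{G(x)^2}{t^{2H}}\Bigr)\ge\frac c{t^H}\exp\Bigl(-\frac{(x-a)^2}{\lambda t^{2H}}\Bigr).\qedhere
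\]
\end{proof}

\section{The lower bound in general dimension}\label{sec:general}

We now work in case (III).

\subsection{A single step}

For a driver $w$ and $z\in\R^d$, write $w+zk$ for the driver $s\mapsto w_s+(0,z)k(s)$. The next lemma says that a random bump spreads the endpoint of the solution over a ball.

\begin{lemma}\label{lem:step}
There are constants $L,c_0>0$ and $\eps\in(0,1]$ with the following property. Let $0<r\le\eps$, $y\in\R^m$, and let $w$ be a deterministic driver with $\|w\|\le r$. If $Z$ is uniform on $U_d(0,Lr)$, then $\Phi(y,w+Zk)$ has a density, which is at least $c_0r^{-m}$ almost everywhere on $U_m(y,3r)$.
\end{lemma}

\begin{proof}
Let $Q$ be a $(d-m)\times d$ matrix whose rows form an orthonormal basis of $\ker V(y)$. (If $d=m$, omit $Q$ and the factors $\R^{d-m}$ below.) Define maps from $\R^d$ to $\R^m\times\R^{d-m}$ by
\[
Az=(V(y)z,\,Qz),\qquad\Psi(z)=\bigl(\Phi(y,w+zk)-y,\,Qz\bigr).
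\]
The matrix $AA^*$ is block diagonal, with blocks $V(y)V(y)^*$ and $\Id_{d-m}$. So the operator norms of $A$ and $A^{-1}$ are bounded by a constant $C_1\ge1$. Lemma \ref{lem:linear} with $\tilde w=0$ gives $|\Psi(0)|\le C_2r$ for $r\le\min(1,\eps_0)$, where $C_2=\|\VV\|_\infty+C_0$.

Set $L=2C_1(C_2+4)$ and $U=U_d(0,Lr)$. For $z\in U$ we have $\|w+zk\|\le(1+L\|k\|)\eps$. By Lemma \ref{lem:linear}, we can therefore fix $\eps$ so small that
\begin{equation}\label{eq:near}
|\Psi(z)-\Psi(z')-A(z-z')|\le\frac{|z-z'|}{2C_1},\qquad z,z'\in U .
\end{equation}
Thus $\Psi$ is injective on $U$, and both $\Psi$ and its inverse are $2C_1$-Lipschitz. In particular the preimage in $U$ of a null set is null, so $\Phi(y,w+Zk)$ has a density.

Let $v\in U_d(0,4r)$. By \eqref{eq:near}, the map $T(z)=z-A^{-1}(\Psi(z)-v)$ is $\frac12$-Lipschitz on $U$, and $|T(0)|\le C_1(C_2+4)r=Lr/2$. So $T$ maps $U$ into itself and has a fixed point, which means $v\in\Psi(U)$. Consequently, for a Borel set $S\subset U_m(y,3r)$, the image under $\Psi$ of $\{z\in U:\Phi(y,w+zk)\in S\}$ contains $(S-y)\times U_{d-m}(0,r)$. Since $\Psi$ multiplies volumes by at most $(2C_1)^d$,
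\[
\PP\bigl(\Phi(y,w+Zk)\in S\bigr)\ge\frac{|S|\,|U_{d-m}(0,r)|}{(2C_1)^d\,|U|}=c_0r^{-m}|S| .\qedhere
\]
\end{proof}

\subsection{Discretization}

Fix $t\in(0,1]$, an integer $N\ge1$ and $r\in(0,\eps]$, and put $\delta=t/N$. Cut the time-augmented fBm into the drivers
\[
w^j_s=\bigl(\delta s,\ B_{(j-1+s)\delta}-B_{(j-1)\delta}\bigr),\qquad s\in[0,1],\ 1\le j\le N .
\]
They satisfy
\begin{equation}\label{eq:small}
\|w^j\|\le\delta+\delta^\gamma\|B\|_{[0,t]}\le Mt^HN^{-\gamma},\qquad\text{where }M=1+t^{\gamma-H}\|B\|_{[0,t]} .
\end{equation}
By self-similarity, $M$ has the law of $1+\|B\|$. We fix $K\ge1$, independent of $t$, such that $\PP(M\le K)\ge3/4$.

Write $X(B+h)$ for the solution of \eqref{eq:sde} with $B$ replaced by $B+h$. Let $Z=(Z_1,\dots,Z_N)$ be independent of $B$, with independent entries uniform on $U_d(0,Lr)$. With $h^z$ as in \eqref{eq:hz}, set $Y_j=X_{j\delta}(B+h^Z)$. Restarting the equation at each grid time and rescaling time, we get
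\begin{equation}\label{eq:chain}
Y_0=a,\qquad Y_j=\Phi(Y_{j-1},\,w^j+Z_jk).
\end{equation}
Hence, \emph{conditionally on $B$, the sequence $(Y_j)$ is a Markov chain}. By \eqref{eq:small}, Lemma \ref{lem:step} applies to all its transitions on the event $\{Mt^HN^{-\gamma}\le r\}$.

Finally, by linearity, $\langle h^z,B\rangle=\sum_jz_j\cdot\xi_j$, where the $\xi_j$ are centered Gaussian vectors in $\R^d$ that are functions of $B$. Lemma \ref{lem:bumps} gives $\E|\xi_j|^2\le C\delta^{-2H}$.

\begin{lemma}\label{lem:ac}
The law of $X_t$ is absolutely continuous.
\end{lemma}

\begin{proof}
Let $S$ be a Borel null set and take $r=\eps$. Lemma \ref{lem:step}, applied to the last transition, gives $\PP(Y_N\in S,\ M\le\eps N^\gamma)=0$. By Fubini's theorem,
\[
\PP\bigl(X_t(B+h^z)\in S\bigr)\le\PP(M>\eps N^\gamma)\qquad\text{for a.e. }z\in U_d(0,L\eps)^N .
\]
The left side equals $\E[\mathbf 1_S(X_t)\exp(\sum_jz_j\cdot\xi_j-\frac12\|h^z\|_\HH^2)]$, which is continuous in $z$. So the inequality holds at $z=0$. Let $N\to\infty$.
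\end{proof}

\subsection{Proof of the lower bound}

We first give an estimate in which $r$ and $N$ are free.

\begin{proposition}\label{prop:chain}
Let $x\in\R^m$. Assume that $r\le\eps$, $|x-a|\le Nr$ and $Kt^HN^{-\gamma}\le r$. Then, for every Borel set $S\subset U_m(x,r)$,
\[
\PP(X_t\in S)\ge\frac{|S|}{r^m}\exp\Bigl(-CN-C\,\frac{N^{2H+1}r^2}{t^{2H}}\Bigr).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Chaining.} Put $y_j=a+\frac jN(x-a)$. If $y\in U_m(y_{j-1},r)$, then $U_m(y_j,r)\subset U_m(y,3r)$. Suppose that $M\le K$. By Lemma \ref{lem:step}, the chain \eqref{eq:chain} moves from any such $y$ into $U_m(y_j,r)$ with probability at least $c_0|U_m(0,1)|$. At the last step, it moves into $S$ with probability at least $c_0r^{-m}|S|$. Therefore
\begin{equation}\label{eq:chaining}
\PP(Y_N\in S\mid B)\ge e^{-CN}r^{-m}|S|\qquad\text{on }\{M\le K\}.
\end{equation}

\emph{Step 2: Removing the bumps.} Apply \eqref{eq:CM} with $h=h^z$, and average over $z$ with respect to the law of $Z$:
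\begin{equation}\label{eq:average}
\PP(X_t\in S)=\E\Bigl[\mathbf 1_S(Y_N)\exp\Bigl(-\sum_jZ_j\cdot\xi_j-\tfrac12\|h^Z\|_\HH^2\Bigr)\Bigr].
\end{equation}
By Markov's inequality, for $C$ large the event
\[
\Omega_0=\Bigl\{M\le K,\ \sum_j|\xi_j|\le CN\delta^{-H}\Bigr\}
\]
has probability at least $1/2$. It depends on $B$ only. On $\Omega_0$, the bound $|Z_j|\le Lr$ and Lemma \ref{lem:bumps} give
\[
\sum_jZ_j\cdot\xi_j+\tfrac12\|h^Z\|_\HH^2\le CN\bigl(r\delta^{-H}+r^2\delta^{-2H}\bigr)\le CN\bigl(1+r^2\delta^{-2H}\bigr).
\]
Restrict the expectation in \eqref{eq:average} to $\Omega_0$, use \eqref{eq:chaining}, and recall that $\delta=t/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(b)}]
The density exists by Lemma \ref{lem:ac}. Given $x$, put $D=|x-a|$ and choose
\[
r=\eps\min(1,\,t^H+D),\qquad N=\bigl\lceil(K/\eps)^{1/\gamma}(1+D)\bigr\rceil .
\]
Then $Kt^HN^{-\gamma}\le\eps t^H\le r$ and $Nr\ge(1+D)\min(1,D)\ge D$. So Proposition \ref{prop:chain} applies.

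If $D\le1$, then $N\le C$ and $r\le t^H+D$. If $D>1$, then $N\le CD$ and $r\le1$. In both cases
\[
N+\frac{N^{2H+1}r^2}{t^{2H}}\le C\Bigl(1+\frac{D^2+D^{2H+1}}{t^{2H}}\Bigr).
\]
Moreover,
\[
r^{-m}\ge t^{-mH}(1+D/t^H)^{-m}\ge t^{-mH}\exp\bigl(-m(1+D^2/t^{2H})\bigr).
\]
Thus the average of $p_t$ over any small ball centered at $x$ is at least the right side of \eqref{eq:sharp}, for suitable $c_1,c_2$. This proves \eqref{eq:sharp} at every Lebesgue point of $p_t$. It therefore holds everywhere if $p_t$ is continuous, and in general after changing $p_t$ on a null set.
\end{proof}

\section{Optimality of the lower bound}\label{sec:example}

We choose coefficients for which $X^1$ can only advance if $B^1$ oscillates. The oscillations are then counted with Borell's inequality, in the spirit of \cite{CLL}.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $\varphi$ be a smooth $4$-periodic function, equal to $0$ on $[0,1]$ and to $\pi$ on $[2,3]$. Let $V(x)$ consist of the first $m$ rows of the orthogonal matrix
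\[
\begin{pmatrix}\cos\varphi(x^1)&\sin\varphi(x^1)&0\\-\sin\varphi(x^1)&\cos\varphi(x^1)&0\\0&0&\Id_{d-2}\end{pmatrix}.
\]
Then $V\in\mathcal C_b^\infty$, $VV^*=\Id_m$, and
\[
dX^1=\cos\varphi(X^1)\,dB^1+\sin\varphi(X^1)\,dB^2,\qquad X^1_0=0 .
\]

\emph{Step 1: Oscillations of $B^1$.} Let $n\ge1$ be an integer and suppose that $X^1_t\ge4n$. For $0\le i<2n$, let $\tau_i$ be the first time at which $X^1=2i+1$, and let $s_i$ be the last time before $\tau_i$ at which $X^1=2i$. Then $s_0<\tau_0<s_1<\dots<\tau_{2n-1}\le t$. During $J_i=[s_i,\tau_i]$, the path $X^1$ stays in $[2i,2i+1]$, so that $dX^1=(-1)^i\,dB^1$. Hence the increment of $B^1$ over $J_i$ equals $(-1)^i$.

The $n$ intervals $[s_{2j},\tau_{2j+1}]$, $0\le j<n$, are disjoint and contained in $[0,t]$. So at least $n/2$ of them have length at most $2t/n$. Call these intervals short.

\emph{Step 2: Cost of the oscillations.} Choose $K'$ so that the compact set $A=\{w:w_0=0,\ \|w\|\le K'\}$ of scalar paths satisfies $\PP(B^1\in A)\ge1/2$. Let $n_0$ be an integer with $K'(2/n_0)^\gamma\le1/2$, and take $n\ge n_0$. Suppose that, in addition to $X^1_t\ge4n$, we have $B^1=w+h$ with $w\in A$ and $h$ in the Cameron--Martin space of $B^1$. By Lemma \ref{lem:CMspace}, $h=\int_0^\cdot u$ with $\|h\|_\HH^2=\kappa[u]^2$.

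Consider a short interval, and the two intervals $J=J_{2j}$ and $J'=J_{2j+1}$ that it contains. The increments of $w$ over $J$ and $J'$ are at most $1/2$ in absolute value. Hence $\int_Ju\ge1/2$ and $\int_{J'}u\le-1/2$, and
\[
\int_J\int_{J'}(u_s-u_{s'})\,ds'\,ds\ge\frac{|J'|+|J|}2\ge\sqrt{|J|\,|J'|} .
\]
The Cauchy--Schwarz inequality gives $\int_J\int_{J'}(u_s-u_{s'})^2\,ds'\,ds\ge1$. Also $|s-s'|\le2t/n$ on $J\times J'$. Summing over the short intervals in \eqref{eq:gagliardo}, we obtain
\[
\|h\|_\HH^2\ge\kappa\,\frac n2\Bigl(\frac n{2t}\Bigr)^{2H}=:\rho_n^2 .
\]

\emph{Step 3: Conclusion.} We have shown that, for every $\rho<\rho_n$, the event $\{X^1_t\ge4n\}$ forces $B^1\notin A+\{h:\|h\|_\HH\le\rho\}$. By \eqref{eq:Borell},
\[
\PP(X^1_t\ge4n)\le e^{-\rho_n^2/2}=\exp\bigl(-c\,n^{2H+1}/t^{2H}\bigr).
\]
For $\ell\ge\ell_0=4n_0$, take $n=\lfloor\ell/4\rfloor\ge\ell/8$.
\end{proof}

\begin{remark}
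Suppose that, in this example, $p_t(x)\ge c\exp(-C|x|^\alpha)$ for some $t$ and all large $|x|$. Integrating over the unit ball centered at $(\ell+1,0,\dots,0)$ gives $\PP(X^1_t\ge\ell)\ge c\exp(-C(\ell+2)^\alpha)$ for large $\ell$, so $\alpha\ge2H+1$. In particular \eqref{eq:gauss} fails for every $t\in(0,1]$. The prefactor and the quadratic term in \eqref{eq:sharp} are sharp too, as $X=a+(B^1,\dots,B^m)$ shows.
\end{remark}

\begin{remark}
Here is one point at which the argument for case (III) in \cite{BKT} is incomplete. In the notation of Section 5.3 of that paper, $F_i=\sum_k\int_0^{t_i}g^k_{i,s}\circ dW^k_s$ is written as $F_{i-1}+I_i+R_i$, where $I_i$ and $R_i$ are integrals over $[t_{i-1},t_i]$. However, $F_i-F_{i-1}$ also contains the memory term
\[
\sum_k\int_0^{t_{i-1}}\bigl(g^k_{i,s}-g^k_{i-1,s}\bigr)\circ dW^k_s ,
\]
which vanishes when $V$ is constant but not in general. No such term arises in \eqref{eq:chain}, because the whole path of $B$ is frozen there.
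\end{remark}

\end{document}
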